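\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Lower energy bounds without a surface error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit renormalization of the couplings on a cluster of side $M$ that bounds the ground state energy per site of any translationally invariant lattice Hamiltonian from below. For reflection positive Hamiltonians and for free fermions, in every dimension, we prove that the error is of order $M^{-2}$ rather than $M^{-1}$. This order is optimal, and a variant of the bound achieves it for repulsive power-law interactions.
\end{abstract}

\section{Introduction}

A variational calculation tells us that the ground state energy lies below some number, but not by how much. The simplest way to close the interval is to write the Hamiltonian as a sum of translates of a cluster Hamiltonian and diagonalize the cluster. The idea goes back to Anderson \cite{anderson}, and Lee and Salwen \cite{lee} formulated it for general local interactions. They observed that the error per site follows the surface to volume ratio of the cluster. For a cube of side $M$ this is $M^{-1}$, a rate later proved by Eisert \cite{eisert}. An accuracy $\epsilon$ in $D$ dimensions then requires about $\epsilon^{-D}$ sites.

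In this letter we remove the surface error for a large class of models. We place a sine-squared profile on the cluster and weight each interaction by the geometric mean of the profile over its sites. The resulting lower bound holds for every local translationally invariant Hamiltonian, and it still takes one diagonalization and no optimization. If the Hamiltonian is reflection positive, or quadratic in fermion operators, its error is at most an explicit constant times $M^{-2}$. Hence $\epsilon^{-D/2}$ sites suffice. We assume no gap, no small parameter and no uniqueness of the ground state. The class includes Heisenberg antiferromagnets, the frustrated $J_1$-$J_2$ model up to $J_2=J_1/2$, transverse field Ising models, the half-filled $\pi$-flux Hubbard model and Hamiltonian gauge theories. Outside the class, for instance in the doped Hubbard model, we can guarantee only the old rate.

We first prove an inequality for Hamiltonians weighted by geometric means and check its hypothesis for these models. Next we derive the lower energy bound and its error, and extend the result to interactions of infinite range. Finally we solve the fermion chain of \cite{lee} in closed form and show that the order $M^{-2}$ cannot be improved.

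Semidefinite programming gives very good numerical lower bounds \cite{kull}. For optimized clusters, exponential convergence has been proved on weakly coupled gapped chains \cite{lin}. We know of no published rate better than $M^{-1}$ for cluster bounds on the interacting models above at general coupling in $D\geq2$. Our tools, however, have a history. Smooth profiles are a familiar numerical device \cite{ssd}, and nonuniform weights improve finite-size criteria for spectral gaps \cite{gosset}. Our general inequality is a chessboard estimate \cite{fils}, and its proof uses the trace inequality and counting argument of Kennedy, Lieb and Shastry \cite{kls}. The new point is that with geometric means this estimate has no boundary term, and that it meets Anderson's bound to second order.

\section{General inequality}

Consider a periodic cubic lattice of side $L$ in $D$ dimensions. Let $H=\sum_Xh_X$, where each self-adjoint term is assigned to a nonempty set of sites $X$. One-site terms need only be bounded below, and all other terms are bounded. We write $E(\cdot)$ for the infimum of the energy over normalized states, and $e_L=E(H)/L^D$. Given any profile $\phi_x\geq0$, we define
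\begin{equation}
H_\phi=\sum_Xw_X(\phi)\,h_X,\qquad w_X(\phi)=\prod_{x\in X}\phi_x^{1/|X|}.
\end{equation}
We will prove that
\begin{equation}
E(H_\phi)\geq e_L\sum_x\phi_x \label{general}
\end{equation}
when $H$ is reflection positive, and also when $H$ describes translationally invariant free fermions.

To define reflection positivity, let $L\geq4$ be even. A cut is a pair of planes normal to a lattice axis, lying midway between layers of sites and a distance $L/2$ apart. It divides the lattice into left and right halves, and we mark mirror images with a prime. We require that for every cut the states can be identified with Hilbert-Schmidt operators $c$ on some Hilbert space $\mathcal{K}$, with squared norm $\Tr c^\dagger c$, so that
\begin{equation}
h_Yc=A_Yc,\qquad h_{Y'}c=cA_Y,\qquad
h_{Y\cup Z'}\,c=-\delta_{|Y|,|Z|}\sum_\mu C_{\mu Y}\,c\,C_{\mu Z}^\dagger \label{rp}
\end{equation}
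for all nonempty $Y,Z$ in the left half. Here the $A_Y$ are self-adjoint and the finitely many $C_{\mu Y}$ are bounded. This is the usual condition \cite{fils}, with the added requirement that a crossing term has equally many sites on the two sides. When there are variables on the planes themselves, we allow the states to be only those $c$ that commute with a fixed group of unitaries.

Fix a cut. Let $\phi^+$ and $\phi^-$ be the mirror symmetric profiles that agree with $\phi$ on the left and on the right, respectively. The property of the geometric mean that we need is
\begin{equation}
w_{Y\cup Z'}(\phi)=w_Y(\phi^+)^{1/2}\,w_Z(\phi^-)^{1/2}\qquad\text{if }|Y|=|Z|.
\end{equation}
Set $A^\pm=\sum_Yw_Y(\phi^\pm)A_Y$. For each pair $\nu=(\mu,k)$ set $C_\nu^\pm=\sum_{|Y|=k}w_Y(\phi^\pm)^{1/2}C_{\mu Y}$. Then
\begin{equation}
H_\phi c=A^+c+cA^--\sum_\nu C_\nu^+\,c\,C_\nu^{-\dagger}. \label{split}
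\end{equation}
The same formula gives $H_{\phi^+}$ if all superscripts are made $+$, and $H_{\phi^-}$ if all are made $-$.

Let $c$ be a normalized state of finite energy. Then $c_+=(cc^\dagger)^{1/2}$ and $c_-=(c^\dagger c)^{1/2}$ are also normalized states, since they commute with every unitary that commutes with $c$. The polar decomposition gives $c=c_+^{1/2}vc_-^{1/2}$ with $v$ a partial isometry. Writing $P_\nu^\pm=c_\pm^{1/2}C_\nu^\pm c_\pm^{1/2}$, we find from (\ref{split})
\begin{align}
\langle c,H_\phi c\rangle&=\Tr A^+c_+^2+\Tr A^-c_-^2-\sum_\nu\Tr\, v^\dagger P_\nu^+vP_\nu^{-\dagger},\\
\langle c_\pm,H_{\phi^\pm}c_\pm\rangle&=2\Tr A^\pm c_\pm^2-\sum_\nu\Tr P_\nu^\pm P_\nu^{\pm\dagger}.
\end{align}
By the Schwarz inequality,
\begin{equation}
\left|\Tr\, v^\dagger P_\nu^+vP_\nu^{-\dagger}\right|\leq\tfrac12\Tr P_\nu^+P_\nu^{+\dagger}+\tfrac12\Tr P_\nu^-P_\nu^{-\dagger}.
\end{equation}
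Taking the infimum over $c$, we obtain
\begin{equation}
E(H_\phi)\geq\tfrac12E(H_{\phi^+})+\tfrac12E(H_{\phi^-}). \label{fold}
\end{equation}

Now consider the finitely many profiles $\psi$ whose values are among those of $\phi$, and let $\mathcal{E}(\psi)=E(H_\psi)-e_L\sum_x\psi_x$. By (\ref{fold}), $2\mathcal{E}(\psi)\geq\mathcal{E}(\psi^+)+\mathcal{E}(\psi^-)$. Among the minimizers of $\mathcal{E}$, choose one with the fewest nearest neighbor bonds joining unequal values. Suppose it has such a bond, and cut through that bond. Both $\psi^+$ and $\psi^-$ must again be minimizers. Neither has an unequal bond across the planes, so together they have fewer than twice as many unequal bonds as $\psi$. This contradicts our choice. The minimizer is therefore constant, and $\mathcal{E}$ vanishes on constant profiles. This proves (\ref{general}).

For free fermions a standard one-particle localization argument suffices, and $L$ is arbitrary. Write
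\begin{equation}
H=\kappa L^D+\tfrac14\sum_{a,b}m_a\Omega_{ab}m_b,
\end{equation}
with Majorana operators obeying $m_a^2=1$ and a Hermitian antisymmetric matrix $\Omega$. The ground state energy is $\kappa L^D-\frac14\Tr|\Omega|$. We assign each bilinear to its one or two sites, and one constant $\kappa$ to each site. In $H_\phi$ the matrix $\Omega$ is then replaced by $f\Omega f$, where $f$ is multiplication by $\sqrt{\phi_x}$. Splitting $\Omega$ into its positive and negative parts gives $\Tr|f\Omega f|\leq\Tr f^2|\Omega|$. By translational invariance the diagonal block of $|\Omega|$ has the same trace at every site. Hence $\Tr f^2|\Omega|=L^{-D}\Tr|\Omega|\sum_x\phi_x$, and (\ref{general}) follows at any chemical potential and for any hopping or pairing.

\section{Application to lattice Hamiltonians}

Reflection positivity is well known for spins \cite{fils}, fermions \cite{lieb} and gauge fields \cite{os}. Since we need the particular form (\ref{rp}), we verify it here. A crossing term that is its own mirror image can be given its own values of $\mu$, so such terms may be checked one at a time.

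For spins, $\mathcal{K}$ is the state space of the left half. Let $\Theta$ map it to that of the right half by reflecting the sites and applying a fixed antiunitary operator at each site. We identify $u\otimes\Theta v$ with $|u\rangle\langle v|$, so that $\Theta B\Theta^{-1}$ acts as $c\mapsto cB^\dagger$. If the antiunitary is time reversal, $S^a_{x'}$ acts as $c\mapsto-cS^a_x$. This gives (\ref{rp}) for the nearest neighbor coupling $\sum_aJ^aS_x^aS_y^a$ with $J^a\geq0$, for any spin.

In the $J_1$-$J_2$ Heisenberg model on the square lattice, the terms crossing one plane are $\sum_{x,y}K_{xy}\,\mathbf{S}_x\cdot\mathbf{S}_{y'}$. The matrix $K$ equals $J_1$ on the diagonal and $J_2$ for neighbors along the plane. It is positive semidefinite when $J_1\geq2|J_2|$, and we may then take $C_{(z,a),x}=(K^{1/2})_{zx}S_x^a$.

Consider next Ising spins with a transverse field $-\Gamma\sigma^1$, $\Gamma\geq0$, and any mirror symmetric classical interaction within each unit cube. We let the cubes play the role of sites. Each carries its classical energy, and the field on a spin is assigned to the $2^D$ cubes around it. The planes now pass through spins, which we include in $\mathcal{K}$. A wavefunction becomes a matrix $c$ that is diagonal in those spins, and the field on one of them acts as $c\mapsto-\Gamma\sigma^1c\sigma^1$. Thus (\ref{rp}) holds.

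For interacting fermions we take
\begin{equation}
H=\sum_{\langle xy\rangle}t_{xy}(a_x^\dagger a_y+a_y^\dagger a_x)
+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)+V\sum_{\langle xy\rangle}q_xq_y, \label{hubbard}
\end{equation}
where spin is summed in the hopping term, $q_x=n_{x\uparrow}+n_{x\downarrow}-1$, and $V\geq0$. The signs $t_{xy}=\pm1$ have product $-1$ around each plaquette and product $(-1)^{L/2-1}$ along each straight closed line. The second requirement only fixes the boundary conditions, so for $D=1$ this is the ordinary extended Hubbard chain. Let $\mathcal{K}$ be the Fock space of the left half and $\Pi$ its fermion parity. For any signs $s_x$, the anticommutation relations are realized by letting $a_x$ multiply $c$ from the left and setting
\begin{equation}
a_{x'}c=s_x\,\Pi\,c\,\Pi a_x.
\end{equation}
Then $n_{x'}-\frac12$ acts as $c\mapsto-c(n_x-\frac12)$ for each spin, which settles the $U$ and $V$ terms. For $x\neq y$ we also have
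\begin{equation}
a_{x'}^\dagger a_{y'}\,c=-s_xs_y\,c\,a_x^\dagger a_y,\qquad
a_x^\dagger a_{x'}\,c=s_x\,(a_x^\dagger\Pi)\,c\,(a_x^\dagger\Pi)^\dagger.
\end{equation}
So (\ref{rp}) holds if $s_xs_y=-t_{xy}t_{x'y'}$ on all left bonds and $s_x=-t_{xx'}$ next to the planes. The first equations are solvable because every closed loop has even length and carries the same sign as its mirror image. We fix the overall sign so that the second equation holds at one site. The plaquette condition extends it along that plane, and the line condition carries it to the other plane.

Finally, take the Kogut-Susskind Hamiltonian \cite{ks} for a compact group of $n\times n$ unitary matrices. Half of the electric energy of a link is assigned to each endpoint. The magnetic term $-\lambda\operatorname{Re}\Tr U_p$, with $\lambda\geq0$, is assigned to the four corners of its plaquette. On a crossing link we write $U_{xx'}=W_xW_{x'}^{-1}$. A wavefunction is then an integral kernel $c$ whose two arguments are the left variables, including the $W_x$, and their mirror images. The kernels that occur are exactly those commuting with right translations of the $W_x$. Terms in the two halves are real operators exchanged by the reflection, as (\ref{rp}) requires. For a crossing plaquette,
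\begin{equation}
\operatorname{Re}\Tr U_p=\sum_{a,b}\left(\operatorname{Re}B_{ab}\operatorname{Re}B'_{ab}+\operatorname{Im}B_{ab}\operatorname{Im}B'_{ab}\right),
\qquad B=W_x^{-1}U_{xy}W_y,
\end{equation}
where $B'$ is the same function of the mirror variables. This also has the required form. The ground state is positive and hence gauge invariant, so Gauss's law need not be imposed.

The last two constructions combine to cover massless staggered quarks, with $a_x^\dagger\Pi$ replaced by the color components of $a_x^\dagger W_x\Pi$. For $SU(n)$ the mirror image of a Gauss generator $G^a_x$ acts as $c\mapsto-cG^a_x$. A one-site penalty $\sum_a(G_x^a)^2$ of any strength may therefore be included.

\section{Lower energy bound}

We come to the main result. Let
\begin{equation}
H=\sum_r\sum_jT_rO_jT_r^{-1},
\end{equation}
where $T_r$ is translation by $r$. In (\ref{hubbard}) it is accompanied by the gauge transformation that restores the signs $t_{xy}$. Each of the finitely many $O_j$ is assigned to a set $X_j$ whose sites differ by at most $R$ in every coordinate. Take $M>R$ and $L\geq M+R$. On the cube $1\leq x_i\leq M$ we define
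\begin{equation}
\phi_x=\prod_{i=1}^D\frac{2}{M+1}\sin^2\frac{\pi x_i}{M+1},
\end{equation}
and we set $\phi_x=0$ elsewhere, so that $\sum_x\phi_x=1$. The renormalized cluster Hamiltonian is
\begin{equation}
H'=\sum_j\frac1{\gamma_j}\sum_rw_{X_j+r}(\phi)\,T_rO_jT_r^{-1},\qquad
\gamma_j=\sum_rw_{X_j+r}(\phi). \label{cluster}
\end{equation}
Its ground state energy $E_0'$ does not depend on $L$.

\emph{For every such $H$ we have $e_L\geq E_0'$. If $H$ is reflection positive or describes free fermions, then}
\begin{equation}
0\leq e_L-E_0'\leq\sum_j(1-\gamma_j)\|O_j\|\leq\frac{\pi^2}{(M+1)^2}\sum_j\|O_j\|\sum_{\{x,y\}\subset X_j}|x-y|^2. \label{main}
\end{equation}
\emph{One-site terms have $\gamma_j=1$ and are omitted from these sums, however large they are.}

The weights of the translates of each $O_j$ in (\ref{cluster}) add up to one. Therefore $\sum_rT_rH'T_r^{-1}=H$, and the entire spectrum of $H$ is bounded below by $L^DE_0'$. This step is the argument of \cite{anderson,lee}. Since a geometric mean never exceeds the arithmetic mean, we have $0<\gamma_j\leq1$. The operators $H_\phi$ and $H'$ have the same one-site terms, and they differ in norm by at most $\sum_j(1-\gamma_j)\|O_j\|$. Hence (\ref{general}) gives
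\begin{equation}
e_L\leq E(H_\phi)\leq E_0'+\sum_j(1-\gamma_j)\|O_j\|. \label{upper}
\end{equation}

It remains to estimate $\gamma_j$. Put $f=\sqrt\phi$, and let $a$ and $b$ be its least and greatest values on a set $X$. Let $m_X$ be the arithmetic mean of $\phi$ on $X$. If $a>0$, each $t$ in $[a^2,b^2]$ obeys $t+a^2b^2/t\leq a^2+b^2$. We average this over $t=\phi_x$ and use that the mean of $1/\phi$ is at least $1/w_X$. The result is
\begin{equation}
m_X-w_X\leq a^2+b^2-w_X-\frac{a^2b^2}{w_X}\leq(b-a)^2\leq\sum_{\{x,y\}\subset X}(f_x-f_y)^2. \label{means}
\end{equation}
If $a=0$, the bound $m_X-w_X\leq(b-a)^2$ is immediate. Now $\sum_xf_xf_{x+r}=\prod_ig(r_i)$, where $g$ is the autocorrelation of the one-dimensional sine factor. It satisfies $0\leq g\leq1$ and
\begin{equation}
g(1)=\gamma\equiv\cos\frac{\pi}{M+1}.
\end{equation}
The triangle inequality in $\ell^2$ gives $1-g(n)\leq n^2(1-\gamma)$. Thus
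\begin{equation}
\sum_x(f_x-f_{x+r})^2\leq2\sum_i\left(1-g(r_i)\right)\leq\frac{\pi^2|r|^2}{(M+1)^2}.
\end{equation}
Summed over the translates of $X_j$, the left side of (\ref{means}) is $1-\gamma_j$. This completes the proof of (\ref{main}).

A nearest neighbor bond has $\gamma_j=\gamma$, and a plaquette has $\gamma_j=\gamma^2$. For the Heisenberg antiferromagnet we have $H_\phi=\gamma H'$, and the first inequality in (\ref{upper}) yields
\begin{equation}
E_0'\leq e_L\leq E_0'\cos\frac{\pi}{M+1}
\end{equation}
for any spin, in any dimension, and for every even $L>M$. For the pure gauge theory we obtain, at all couplings,
\begin{equation}
0\leq e_L-E_0'\leq\tfrac12D(D-1)\,n\lambda\,\sin^2\frac{\pi}{M+1}.
\end{equation}
These estimates are uniform in $L$, so they hold in infinite volume as well.

The error estimate does require some hypothesis. On a chain, the two-site term $O=n_1-n_0$ gives $H=0$, whereas $E_0'$ is minus the largest bond weight and is of order $M^{-1}$. The error is never of larger order than this when each $O_j$ is bounded and acts on the sites of $X_j$. To see why, let $u_x=\sum_jT_xO_jT_x^{-1}$. Then $H'$ differs from $\sum_x\phi_xu_x$ by $O(M^{-1})$ in norm. For any set $B$ with $|\partial B|$ boundary bonds,
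\begin{equation}
E\Big(\sum_{x\in B}u_x\Big)\geq e_L|B|-\mathrm{const}\cdot|\partial B|.
\end{equation}
Otherwise we could lower the energy of a translation-averaged ground state by replacing its part inside $B$. We apply this to $B=\{x:\phi_x>t\}$ and integrate over $t$. The boundary terms add up to a multiple of $\sum_{\langle xy\rangle}|\phi_x-\phi_y|=O(M^{-1})$.

\section{Long-range interactions}

The bound of \cite{lee} is restricted to localized interactions. We can lift this restriction for repulsive power laws and keep the rate $M^{-2}$. Add to the local Hamiltonian the term
\begin{equation}
\tfrac12\sum_{x\neq y}J_L(x-y)\,Q_xQ_y, \label{long}
\end{equation}
where $Q_x$ is a bounded one-site observable and $J_L$ is the sum of $|r|^{-\alpha}$ over periodic images. We assume $\alpha>D$ and $\alpha\geq2$, which for $D\geq2$ allows every summable power. Several such terms may be added, as in a long-range antiferromagnet. Estimating the couplings beyond distance $M$ by their norm would cost $M^{D-\alpha}$, which decays arbitrarily slowly.

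We now use a round cluster. Let $F\geq0$ be a fixed smooth radial function of compact support, rescaled to a ball of diameter $M$ and normalized by $\int F^2=1$. Then $\int|\nabla F|^2=O(M^{-2})$. We average over the position of its center,
\begin{equation}
\bar E=\int_{[0,1]^D}E(H_{\phi^u})\,du,\qquad\phi^u_x=F(x+u)^2.
\end{equation}
We take $L\to\infty$ at fixed $M$, so that periodic images drop out of the cluster.

\emph{There is a constant $C$, independent of $M$, such that $e_\infty\geq\bar E-CM^{-2}$. If the local part is reflection positive and $Q_{x'}$ acts as $c\mapsto-cQ_x$, then}
\begin{equation}
\bar E-CM^{-2}\leq e_\infty\leq\bar E. \label{longbound}
\end{equation}
The spin components $S_x^a$ and the charges $q_x$ of Section 3 satisfy this condition.

The upper bound follows from (\ref{general}) once the matrix $J_L(x-y')$ on the left half is known to be positive semidefinite, just as in the $J_1$-$J_2$ model. This positivity is known \cite{fils}, and we recall the reason. At distance $d>0$ along the normal to the cut, the transverse Fourier transform of $|r|^{-\alpha}$ is a positive multiple of
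\begin{equation}
\int_{|k|}^\infty e^{-sd}(s^2-k^2)^{(\alpha-D)/2}\,ds.
\end{equation}
By Poisson summation, the lattice transform is a sum of such integrals. Number the left layers from $1$ to $L/2$. The periodic images of the mirror of layer $m$ lie at distances $d=|n+m-1+lL|$ from layer $n$. For each integer $l$, the factor $e^{-sd}$ has the form $\chi(n)\chi(m)$ with $\chi$ real, and positivity follows.

For the lower bound, we sum the translates of $\int H_{\phi^u}du$. This operator is at least $L^D\bar E$. It equals $H$ with each term multiplied by
\begin{equation}
\gamma_X=\int_{\mathbb{R}^D}\prod_{x\in X}F(x+u)^{2/|X|}\,du.
\end{equation}
By (\ref{means}), $1-\gamma_X=O(M^{-2})$ for the local terms. Up to corrections that vanish as $L\to\infty$, what remains of (\ref{long}) is a pair interaction with kernel $|r|^{-\alpha}(1-\rho(r))$, where $\rho(r)=\int F(u)F(u+r)\,du$. As in the localization of Coulomb systems \cite{cly}, we show that this remainder is nearly positive.

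The function $\rho$ is the Fourier transform of a rapidly decreasing radial probability density $p$. Let $v$ be the radial solution of $-\Delta v=\delta-p$ that vanishes at infinity. The net charge inside every sphere is nonnegative, so $v\geq0$. That charge decreases rapidly with the radius, so $v$ is integrable. Hence
\begin{equation}
\hat v(r)=\frac{1-\rho(r)}{|r|^2}
\end{equation}
is a positive definite function, and $|\hat v(r)|\leq\hat v(0)=\frac1{2D}\int|\nabla F|^2$. For $\alpha\geq2$ the function $(1+|r|^2)^{1-\alpha/2}$ is a constant or a positive mixture of Gaussians. The product
\begin{equation}
\Phi(r)=\hat v(r)\,(1+|r|^2)^{1-\alpha/2}
\end{equation}
is therefore positive definite. It is also summable, and so the operator $\sum_{x,y}\Phi(x-y)Q_xQ_y$, with periodic images included, is nonnegative. Our remainder has kernel $\hat v(r)|r|^{2-\alpha}$ for $r\neq0$ and zero at $r=0$. It differs from $\Phi$ by $\hat v(0)$ at the origin and by at most $\mathrm{const}\cdot\hat v(0)|r|^{-\alpha}$ elsewhere. These differences sum to $O(M^{-2})$, which proves (\ref{longbound}).

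\section{Solvable example}

We return to the sine profile and apply it to the first example tabulated in \cite{lee},
\begin{equation}
H=-\sum_n(a_{n+1}^\dagger a_n+a_n^\dagger a_{n+1}),\qquad e_\infty=-\frac2\pi.
\end{equation}
The calculation follows the exact treatment of the sine-square deformation \cite{katsura}. Let $M\geq3$ be odd and $\ell=M+1$. In $H'$ the bond $(n,n+1)$ has weight
\begin{equation}
\frac1\ell\left[1-\frac1\gamma\cos\frac{2\pi(n+\frac12)}{\ell}\right].
\end{equation}
This vanishes for $n=0$ and $n=M$. We may thus regard the cluster as a ring of $\ell$ sites, one of them decoupled, with either periodic or antiperiodic boundary conditions. We choose the one whose momenta are $k\in\frac\pi2+\frac\pi\ell+\frac{2\pi}\ell\mathbb{Z}$.

The one-particle matrix has diagonal entries $-\frac2\ell\cos k$. Its only other entries connect $k$ with $k\pm\frac{2\pi}\ell$ and have modulus $|\cos(k\pm\frac\pi\ell)|/(\ell\gamma)$. These vanish across the Fermi points, so the matrix splits into blocks with $\cos k>0$ and $\cos k<0$. In each row the two off-diagonal moduli add up to the modulus of the diagonal entry. The first block is therefore negative semidefinite and the second positive semidefinite. The ground state energy is the trace of the first block,
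\begin{equation}
E_0'=-\frac{2}{\ell\sin(\pi/\ell)}=-\frac2\pi-\frac{\pi}{3\ell^2}+O(\ell^{-4}). \label{exact}
\end{equation}
Table 1 compares values of this formula with the bounds reported in \cite{lee}. Seven sites with the new weights do better than sixteen with uniform weights.
\[
\begin{array}{c}
\text{Table 1. Lower bounds for }L=128\text{, where }E(H)=-81.47\\[3pt]
\begin{tabular}{|l|c|c|c|c|}\hline
 & $\ell=4$ & $\ell=8$ & $\ell=12$ & $\ell=16$\\\hline
uniform weights, $\ell$ sites \cite{lee} & $-95.41$ & $-87.02$ & $-84.90$ & $-83.95$\\\hline
formula (\ref{exact}), $\ell-1$ sites & $-90.51$ & $-83.62$ & $-82.43$ & $-82.01$\\\hline
\end{tabular}
\end{array}
\]

No other renormalization on these $M$ sites can do better. Consider any cluster Hamiltonian made of one bond term plus differences $A-T_rAT_r^{-1}$, where $A$ has even fermion parity and both operators lie within the cluster. This covers every choice of weights, as well as the general counterterms optimized in the locally translation invariant relaxation \cite{kull}. The filled Fermi sea of the ring gives zero expectation to each difference and expectation (\ref{exact}) to the bond term. The ground state energy of such a cluster Hamiltonian is therefore at most (\ref{exact}). A product of these states on decoupled chains shows that the order $M^{-2}$ in (\ref{main}) is optimal in every dimension.

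\section{Summary}

Weighting a cluster by geometric means of a sine-squared profile gives a lower energy bound for any local translationally invariant Hamiltonian. For reflection positive models and free fermions the error has no term proportional to the surface of the cluster. It is at most an explicit multiple of $M^{-2}$, uniformly in the volume and in the one-site interactions, and this order is the best possible. Round clusters give the same rate in reflection positive models with repulsive power-law interactions. For the finite-range spin, fermion and gauge models treated here, a single diagonalization thus provides both a lower bound and a rigorous second-order error bar.

\end{document}
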